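\documentclass[twocolumn,floatfix,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\MS}{{\cal M}_{\rm S}}
\newcommand{\MM}{{\cal M}_{\rm M}}
\newcommand{\CC}{{\cal C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\begin{document}
\title{Exact bounds relating entanglement to Bell violation for three qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Emary and Beenakker inferred from numerical data that the maximal Mermin and Svetlichny values of a pure three-qubit state confine its tripartite entanglement between simple bounds. We prove all of these bounds, as consequences of stronger ones. The largest Svetlichny value compatible with given concurrences of assistance $k_1,k_2,k_3$ is found in closed form: when it exceeds the classical limit, it is four times the diameter of the circle around a cyclic quadrilateral with sides $1,k_1,k_2,k_3$. We also determine the largest Svetlichny value at any given tangle $\tau$. It equals $16\sqrt6/9$ at $\tau=0$, so a larger value certifies entanglement of the Greenberger-Horne-Zeilinger class. This leads to the optimal device-independent lower bound on the tangle from Svetlichny's inequality.
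\end{abstract}
\maketitle

The largest value that a pure two-qubit state can give in the Clauser-Horne-Shimony-Holt test is $2\sqrt{1+\CC^2}$, where $\CC$ is its concurrence \cite{Gis91,Woo98}. A Bell experiment on two qubits is therefore also a measurement of entanglement. For three qubits the standard entanglement measures no longer fix the Bell value, and one has to ask for the range that they allow. Here we answer this question analytically, for arbitrary pure states.

The question was posed by Emary and Beenakker \cite{Ema04} for the maxima $\MM$ and $\MS$ of the Mermin \cite{Mer90} and Svetlichny \cite{Sve87} expressions, whose classical limits are 2 and 4. They used two measures of tripartite entanglement, the tangle \cite{Cof00} $\tau=\CC_{1(23)}^2-\CC_{12}^2-\CC_{13}^2$ and
\begin{equation}
\sigma=\tau+\tfrac12\min(\CC_{jl}^2+\CC_{jm}^2).
\end{equation}
Throughout, $(j,l,m)$ is a permutation of the qubit labels $(1,2,3)$. The tangle is nonzero only on the Greenberger-Horne-Zeilinger (GHZ) class, while $\sigma$ also detects the W class \cite{Dur00}. Their numerical data for pure states suggested that
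\begin{gather}
|\MS^2/16-1|\le\sigma\le\MS^2/32,\label{EBS}\\
\max(1-\MM^2/4,\ \MM^2/8-1)\le\sigma\le\MM^2/16,\label{EBM}
\end{gather}
and showed that the lower bounds fail for $\tau$.

Analytical progress since then has mostly concerned special states. Ghose \emph{et al.}\ \cite{Gho09} solved two one-parameter families, which attain the two sides of Eq.~(\ref{EBS}). Ajoy and Rungta \cite{Ajo10} treated two-parameter families in the GHZ and W classes. Chi \emph{et al.}\ \cite{Chi10} related Mermin violation to the concurrence of assistance, but relied on the numerical bound (\ref{EBM}) for general states. A general upper bound on $\MS$ is known in terms of the correlation tensor \cite{Li17}, rather than of entanglement. To our knowledge Eqs.~(\ref{EBS}) and (\ref{EBM}) have not been proved, and no sharp replacement for the tangle is known.

Our results are expressed through the three concurrences of assistance \cite{Lau03,Chi10},
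\begin{equation}
k_j=\sqrt{\tau+\CC_{lm}^2}\in[0,1].
\end{equation}
We show that every pure state satisfies
\begin{equation}
\MS\le4\DD,\qquad \MM\le2\sqrt{1+k_1^2+k_2^2+k_3^2},\label{upper}
\end{equation}
where
\begin{align}
\DD^2&=\begin{cases}1&\text{if }\delta\le0,\\ 1+\delta^2/\Gamma&\text{if }\delta>0,\end{cases}\label{Ddef}\\
\delta&=k_1^2+k_2^2+k_3^2+2k_1k_2k_3-1,\nonumber\\
\Gamma&=(k_1+k_2+k_3-1)\textstyle\prod_{j}(1+k_l+k_m-k_j).\nonumber
\end{align}
For $\delta>0$, $\DD$ is the circumdiameter of the cyclic quadrilateral with sides $1,k_1,k_2,k_3$. The bound on $\MS$ is attained for \emph{every} triple $(k_1,k_2,k_3)$ that occurs. In the other direction, with the ordering $k_1\ge k_2\ge k_3$,
\begin{equation}
\begin{aligned}
\MS&\ge\max\Bigl(4\sqrt{1-k_3^2},\ 2\sqrt2\,(k_1+k_2)\Bigr),\\
\MM&\ge\max\Bigl(2\sqrt{1-k_3^2},\ 2(k_1+k_2)\Bigr).
\end{aligned}\label{lower}
\end{equation}
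Equations (\ref{upper}) and (\ref{lower}) imply Eqs.~(\ref{EBS}) and (\ref{EBM}).

We also obtain the missing bound for the tangle alone. Given $\tau$, define $r\in[0,1]$ and $k$ by
\begin{equation}
\tau=\frac{16r}{(3+r^2)^2},\qquad k=\frac{2(1+r)}{3+r^2}.\label{rdef}
\end{equation}
Every pure state with tangle $\tau$ satisfies
\begin{equation}
\MS\le8\sqrt{\frac{k^3}{3k-1}},\qquad\MM\le2\sqrt{1+3k^2}.\label{tangle}
\end{equation}
The first bound is attained, for every $\tau$, by the state $\propto r|000\rangle+|011\rangle+|101\rangle+|110\rangle$. In particular, no state with $\tau=0$ exceeds the value ${\cal M}_{\rm W}=16\sqrt6/9\approx4.355$ of the W state.

We turn to the derivations, starting with the description of the state.

Group the eight amplitudes $\psi_u$ into four pairs $\{u,\bar u\}$ of complementary bit strings. Pair 0 is $\{000,111\}$, and pair $j$ contains the string with a single 1 at position $j$. For pair $n$ define
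\begin{equation}
D_n=2\psi_u\psi_{\bar u},\quad P_n=|D_n|,\quad w_n=|\psi_u|^2+|\psi_{\bar u}|^2,
\end{equation}
so that $P_n\le w_n$ and $\sum_nw_n=1$. Introduce the symmetric $2\times2$ matrix
\begin{align}
S^{(3)}_{zz'}={}&\psi_{00z}\psi_{11z'}+\psi_{11z}\psi_{00z'}\nonumber\\
&-\psi_{01z}\psi_{10z'}-\psi_{10z}\psi_{01z'},
\end{align}
and define $S^{(1)},S^{(2)}$ by permuting the qubits. The following properties are standard \cite{Woo98,Cof00,Lau03}. The singular values of $S^{(j)}$ are $\frac12(k_j\pm\CC_{lm})$, so its trace norm is $k_j$. The three matrices have the same determinant, of modulus $\tau/4$. A rotation $U\in SU(2)$ of qubit $j$ maps $S^{(j)}$ to $US^{(j)}U^T$ and leaves the other two matrices unchanged. The off-diagonal element gives
\begin{equation}
\zeta_j\equiv2S^{(j)}_{01}=D_0+D_j-D_l-D_m,\qquad|\zeta_j|\le k_j.\label{zeta}
\end{equation}

All our upper bounds rest on one inequality. Take numbers with $0\le y_j\le y_0$ for $j=1,2,3$, and put
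\begin{equation}
\nu_0=y_0+y_1+y_2+y_3,\quad\nu_j=y_0+y_j-y_l-y_m.\label{nu}
\end{equation}
Then, in any product basis,
\begin{equation}
\sum_{n=0}^3\nu_nP_n\le y_0+\sum_{j=1}^3y_jk_j.\label{key}
\end{equation}

To prove this, write the left-hand side as $y_0\sum_nP_n+\sum_jy_jg_j$, with $g_j=P_0+P_j-P_l-P_m$. Suppose first that $y_j\le y_l+y_m$ for all $j$. Equation (\ref{zeta}) then gives
\begin{align}
\sum_jy_jk_j&\ge\Bigl|D_0\sum_jy_j-\sum_j(y_l+y_m-y_j)D_j\Bigr|\nonumber\\
&\ge\sum_jy_jg_j,\label{triangle}
\end{align}
and Eq.~(\ref{key}) follows from $\sum_nP_n\le1$.

Otherwise one of the three conditions fails, say $y_*\equiv y_3-y_1-y_2>0$. The $2\times2$ matrix $T=vv'^T+v'v^T$ has trace norm $({\rm Tr}\,T^\dagger T+2|\det T|)^{1/2}=2|v||v'|$. Since $S^{(3)}$ is a difference of two such matrices,
\begin{align}
k_3&\ge2|\psi_{00\cdot}||\psi_{11\cdot}|-2|\psi_{01\cdot}||\psi_{10\cdot}|\nonumber\\
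&\ge P_0+P_3-w_1-w_2,
\end{align}
where the dot marks the free index of a two-component vector. Hence $g_3\le k_3+1-\sum_nP_n$. Multiply this by $y_*$, and add Eq.~(\ref{triangle}) for the triple $(y_1,y_2,y_1+y_2)$. The result is
\begin{equation}
\sum_jy_jg_j\le\sum_jy_jk_j+y_*\Bigl(1-\sum_nP_n\Bigr).
\end{equation}
Because $y_*\le y_0$, this proves Eq.~(\ref{key}).

Next we bring the Bell expressions into the form (\ref{key}). Extend the spin correlator $E(\bm a,\bm b,\bm c)=\langle\bm a\cdot\bm\sigma\otimes\bm b\cdot\bm\sigma\otimes\bm c\cdot\bm\sigma\rangle$ linearly to complex vectors. For two real unit vectors per qubit, define the real numbers $\EE,\EE'$ by
\begin{equation}
Z=E(\bm a+i\bm a',\bm b+i\bm b',\bm c+i\bm c')=-\EE'+i\EE.
\end{equation}
Then $\MM=\max|\EE|$ and $\MS=\max|\EE-\EE'|$, the maxima being over the six unit vectors. The substitution $(\bm a,\bm a')\to(-\bm a',\bm a)$ multiplies $Z$ by $i$.

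Since $\bm a+\bm a'$ is orthogonal to $\bm a-\bm a'$, we can choose the axes of qubit 1 such that
\begin{equation}
\bm a+i\bm a'=(\pm1\pm i)(c_1\hat{\bm x}+is_1\hat{\bm y}),
\end{equation}
with $c_1\ge s_1\ge0$ and $c_1^2+s_1^2=1$. We do the same for the other qubits. The Bell operators then couple only complementary strings, as in Ref.~\cite{Sca01}:
\begin{equation}
\begin{gathered}
Z=2\sqrt2\,e^{i\phi}\sum_u\kappa_u\psi_u^*\psi_{\bar u},\\
\kappa_u=\prod_j[c_j+(-1)^{u_j}s_j]\ge0,
\end{gathered}\label{Zform}
\end{equation}
where $\phi$ is an odd multiple of $\pi/4$.

For the Svetlichny expression we use $|\EE-\EE'|\le\sqrt2|Z|\le4\sum_n\nu_nP_n$, with $\nu_n=\frac12(\kappa_u+\kappa_{\bar u})$. These weights have the form (\ref{nu}), with $y_0=c_1c_2c_3$ and $y_j=c_js_ls_m\le y_0$. So Eq.~(\ref{key}) gives $\MS\le4\DD$, where
\begin{equation}
\DD=\max\Bigl(c_1c_2c_3+\sum_jk_jc_js_ls_m\Bigr)\label{Dmax}
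\end{equation}
and the maximum is over three real unit vectors $(c_j,s_j)$. This function is continuous and nondecreasing in each $k_j$.

The maximization (\ref{Dmax}) also arises for the geometric measure of entanglement, where the circumcircle was found by Tamaryan \emph{et al.}\ \cite{Tam08}. A short derivation goes as follows. The maximum over qubits 2 and 3 is the largest singular value of $\bigl(\begin{smallmatrix}c_1&k_2s_1\\k_3s_1&k_1c_1\end{smallmatrix}\bigr)$. With $t=s_1^2$ it equals
\begin{equation}
f(t)=\tfrac12\sqrt{(1+k_1)^2-\alpha t}+\tfrac12\sqrt{(1-k_1)^2+\beta t},
\end{equation}
where $\alpha=(1+k_1)^2-(k_2-k_3)^2$ and $\beta=(k_2+k_3)^2-(1-k_1)^2$. Note that $\alpha\beta=\Gamma$ and $\beta(1+k_1)-\alpha(1-k_1)=2\delta$. The function $f$ is concave, with $f(0)=1$ and $f(1)=\max(k_2,k_3)\le1$. It initially increases if and only if $\delta>0$. So $\DD=1$ for $\delta\le0$. For $\delta>0$ one has $\alpha,\beta>0$, and the maximum is at an interior stationary point. There
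\begin{equation}
f^2=\frac{(\alpha+\beta)[\beta(1+k_1)^2+\alpha(1-k_1)^2]}{4\alpha\beta}=1+\frac{\delta^2}{\Gamma},
\end{equation}
which is Eq.~(\ref{Ddef}). The middle expression also equals $4\Gamma^{-1}\prod_j(k_j+k_lk_m)$, the classical formula for the squared circumdiameter.

For the Mermin expression we keep the phase $\phi$. Since $\cos2\phi=0$, the contribution of pair $n$ to $|{\rm Im}\,Z|$ is at most $\sqrt2\,P_n(\kappa_u^2+\kappa_{\bar u}^2)^{1/2}$. Thus $|\EE|\le2\sum_n\nu_nP_n$, now with $\nu_n\ge0$ given by
\begin{equation}
\begin{aligned}
\nu_0^2&=1+\xi_l\xi_m+\xi_j(\xi_l+\xi_m),\\
\nu_j^2&=1+\xi_l\xi_m-\xi_j(\xi_l+\xi_m),
\end{aligned}
\end{equation}
where $\xi_j=2c_js_j\in[0,1]$. Inverting Eq.~(\ref{nu}) gives $y_0=\frac14\sum_n\nu_n$ and $y_j=\frac14(\nu_0+\nu_j-\nu_l-\nu_m)\le y_0$. We have $y_j\ge0$, because
\begin{align*}
\nu_0^2+\nu_j^2-\nu_l^2-\nu_m^2&=4\xi_l\xi_m\ge0,\\
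\nu_0^2\nu_j^2-\nu_l^2\nu_m^2&=4\xi_l\xi_m(1-\xi_j^2)\ge0.
\end{align*}
Finally $\sum_ny_n^2=\frac14\sum_n\nu_n^2=1$. Equation (\ref{key}) and the Cauchy-Schwarz inequality now give the second bound in Eq.~(\ref{upper}).

To prove the lower bounds (\ref{lower}) we exhibit measurements. By continuity we may assume $\tau>0$. Complex symmetric matrices with equal singular values are unitarily congruent (Takagi factorization). Rotations of qubits $j=1,2$ therefore achieve
\begin{equation}
S^{(j)}=\tfrac12e^{i\phi_j}\begin{pmatrix}\CC_{lm}&k_j\\k_j&\CC_{lm}\end{pmatrix}.
\end{equation}
Equality of the determinants implies $e^{i\phi_1}=\pm e^{i\phi_2}$. The rotation $i\sigma_x$ reverses the sign of such a matrix, so we may take $\phi_1=\phi_2$. Then $2|D_0-D_3|=|\zeta_1+\zeta_2|=k_1+k_2$. A rotation of qubit 3 preserves this relation and can make $\psi_{001}=0$, after which $2P_0=k_1+k_2$.

Measuring along $\hat{\bm x}$ and $\hat{\bm y}$ on each qubit now gives $Z=8\psi_{000}^*\psi_{111}$, of modulus $2(k_1+k_2)$. Its phase can be chosen freely by rotating $\bm a,\bm a'$ about $\hat{\bm z}$. This proves the second entry of both maxima in Eq.~(\ref{lower}).

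For the first entry we need one large correlator. Consider the vectors $v_{yz}=\psi_{\cdot yz}$ of qubit 1. Their $2\times2$ minors are
\begin{gather*}
2v_{y0}\wedge v_{y1}=S^{(2)}_{yy},\qquad2v_{0z}\wedge v_{1z}=S^{(3)}_{zz},\\
4v_{00}\wedge v_{11}=\zeta_3+\zeta_2,\qquad4v_{01}\wedge v_{10}=\zeta_3-\zeta_2,
\end{gather*}
and $|S^{(j)}_{00}|^2+|S^{(j)}_{11}|^2=k_j^2-\frac12\tau-\frac12|\zeta_j|^2$. For signs $\epsilon_{yz}$, let $O=\sum\epsilon_{yz}v_{yz}v_{yz}^\dagger$. The Cauchy-Binet formula gives
\begin{equation}
({\rm Tr}\,O)^2-|{\rm Tr}\,O\bm\sigma|^2=4\det O=4\sum\epsilon\epsilon'|v\wedge v'|^2,
\end{equation}
where the sum is over the six pairs of vectors. We apply this with $\epsilon_{yz}=(-1)^{y+z}$, and then with $\epsilon_{yz}=(-1)^z$ and qubits 1 and 2 interchanged. The results are
\begin{align}
|\langle\bm\sigma^{(1)}\sigma_z^{(2)}\sigma_z^{(3)}\rangle|^2={}&\langle\sigma_z^{(2)}\sigma_z^{(3)}\rangle^2+k_2^2+k_3^2-\tau\nonumber\\
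&-|\zeta_2|^2-|\zeta_3|^2,\label{id1}\\
|\langle\bm\sigma^{(2)}\sigma_z^{(3)}\rangle|^2={}&\langle\sigma_z^{(3)}\rangle^2+k_1^2-k_3^2+|\zeta_3|^2.\label{id2}
\end{align}
(The second identity is closely related to the anisotropy relations of Ref.~\cite{Che17}.)

Choose the $z$ axis of qubit 3 along its Bloch vector, so that $\langle\sigma_z^{(3)}\rangle^2=1-\CC_{3(12)}^2=1+\tau-k_1^2-k_2^2$. Choose the $z$ axis of qubit 2 along $\langle\bm\sigma^{(2)}\sigma_z^{(3)}\rangle$. Substituting Eq.~(\ref{id2}) into Eq.~(\ref{id1}) leaves
\begin{equation}
|\langle\bm\sigma^{(1)}\sigma_z^{(2)}\sigma_z^{(3)}\rangle|^2=1-|\zeta_2|^2\ge1-k_2^2.
\end{equation}
The labeling was arbitrary in this argument, so some correlator satisfies $E^2\ge1-\min_jk_j^2$. Taking primed and unprimed directions equal gives $Z=(1+i)^3E$, which we may also multiply by $i$. Hence $\MM\ge2|E|$ and $\MS\ge4|E|$, completing the proof of Eq.~(\ref{lower}).

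The bounds of Emary and Beenakker now follow. For $k_1\ge k_2\ge k_3$ one has $\sigma=\frac12(k_2^2+k_3^2)$, so $k_3^2\le\sigma\le\frac14(k_1+k_2)^2$. Equation (\ref{lower}) then gives $\MS^2\ge\max(16-16\sigma,32\sigma)$ and $\MM^2\ge\max(4-4\sigma,16\sigma)$. Raising $k_1$ to 1 in Eq.~(\ref{upper}) gives $\MM^2\le8(1+\sigma)$ and
\begin{equation}
\frac{\MS^2}{16}\le1+\frac{(k_2+k_3)^2}{4-(k_2-k_3)^2}\le1+\sigma.
\end{equation}
The last step is equivalent to $(k_2-k_3)^2(2-k_2^2-k_3^2)\ge0$. This proves Eqs.~(\ref{EBS}) and (\ref{EBM}). Equation (\ref{lower}) also shows that $k_1+k_2>1$ suffices for a Mermin violation, which proves and strengthens the criterion $k_3>1/2$ of Ref.~\cite{Chi10}.

The extremal states belong to the family
\begin{equation}
|\chi\rangle=\sqrt{x_0}|000\rangle+\sqrt{x_1}|011\rangle+\sqrt{x_2}|101\rangle+\sqrt{x_3}|110\rangle,\label{chi}
\end{equation}
with $x_n\ge0$ and $\sum_nx_n=1$. For these states
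\begin{equation}
\tau=16\sqrt{x_0x_1x_2x_3},\quad k_j=2\sqrt{x_0x_j}+2\sqrt{x_lx_m}.\label{chik}
\end{equation}
One has $E(\hat{\bm z},\hat{\bm z},\hat{\bm z})=1$. The correlator with $\hat{\bm z}$ on qubit $j$ and $\hat{\bm y}$ on the other two equals $-k_j$, and those with an odd number of $\hat{\bm y}$'s vanish. Measuring qubit $j$ along $c_j\hat{\bm z}\mp s_j\hat{\bm y}$ therefore gives $Z=(1+i)^3\DD$ at the maximizer of Eq.~(\ref{Dmax}). After multiplication by $i$ we obtain $\MS=4\DD$ for the whole family. (For $x_0=0$, the variational expression was found in Ref.~\cite{Ajo10}.)

To compare a general state with this family we use an inequality of Allen, Bucicovschi, and Meyer \cite{All17}, in the form
\begin{equation}
k_1k_2k_3\le\tau+\CC_{12}\CC_{13}\CC_{23}.\label{ABM}
\end{equation}
We include a proof for $\tau>0$. In the canonical form of Ref.~\cite{Aci00}, the only nonzero amplitudes are $\psi_{000},\psi_{100},\psi_{101},\psi_{110},\psi_{111}$, with squared moduli $\mu_0,\dots,\mu_4$. Then $\tau=4\mu_0\mu_4$, $\CC_{12}^2=4\mu_0\mu_3$, $\CC_{13}^2=4\mu_0\mu_2$, and $\CC_{23}=2|\psi_{100}\psi_{111}-\psi_{101}\psi_{110}|$. The triangle inequality gives $4\mu_0\mu_1\tau\ge(2\mu_0\CC_{23}-\CC_{12}\CC_{13})^2$. Inserting this in $4\mu_0\tau=4\mu_0\tau\sum_i\mu_i$ yields
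\begin{equation*}
4\mu_0(\tau+\CC_{12}\CC_{13}\CC_{23})\ge4\mu_0^2k_1^2+k_2^2k_3^2\ge4\mu_0k_1k_2k_3.
\end{equation*}

For a state with $\tau>0$, write $k_j=\sqrt\tau\cosh\eta_j$ and $\CC_{lm}=\sqrt\tau\sinh\eta_j$, and define
\begin{equation}
x_0=\tfrac14\sqrt\tau\,e^{-\eta_1-\eta_2-\eta_3},\quad x_j=\tfrac14\sqrt\tau\,e^{\eta_l+\eta_m-\eta_j}.
\end{equation}
These numbers satisfy Eq.~(\ref{chik}), for either sign of the $\eta_j$. Their sum is
\begin{equation}
N=\sqrt\tau\Bigl(\prod_j\cosh\eta_j-\prod_j\sinh\eta_j\Bigr),\label{N}
\end{equation}
and Eq.~(\ref{ABM}) says that $N\le1$. We obtain a state (\ref{chi}) by deforming the parameters until $N=1$. This can be done in two ways.

First, keep the $k_j$ fixed. Raise $\tau$ until the smallest $\eta_j$ vanishes, continue this $\eta_j$ to negative values, and lower $\tau$ towards 0. Along this path $N$ is continuous and diverges, so it takes the value 1. Every triple $(k_1,k_2,k_3)$ that occurs with $\tau>0$ is thus realized in the family (\ref{chi}), and by compactness so is every triple that occurs with $\tau=0$. This proves that the bound $\MS\le4\DD$ is always attained.

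Second, keep $\tau$ fixed and raise $\eta_1$. Again $N$ diverges, and no $k_j$ decreases. So at fixed $\tau>0$, both bounds in Eq.~(\ref{upper}) are largest within the family (\ref{chi}). It remains to maximize $\DD$ and $h=\sum_jk_j^2-1$ over that family.

The $x_n$ are the four positive roots of
\begin{equation}
F(X)=X^4-X^3+e_2X^2-e_3X+(\tau/16)^2.
\end{equation}
From Eq.~(\ref{chik}), $h$ and $p=k_1k_2k_3$ are affine in the coefficients:
\begin{equation}
h=4e_2+\tfrac32\tau-1,\qquad p=8e_3+\tfrac12\tau.
\end{equation}
The condition $N=1$ implies $(p-\tau)^2=\prod_j(k_j^2-\tau)$, that is, $\sum_{l<m}k_l^2k_m^2=2p+\tau h-\tau^2$. Since $\Gamma=8p+4\sum_{l<m}k_l^2k_m^2-h^2$ identically, we find
\begin{equation}
\delta=h+2p,\qquad\Gamma=16p-(h-2\tau)^2.\label{deltaGamma}
\end{equation}
The choice $x_0=x_1$, $x_2=x_3$ is available for every $\tau$. It has $(k_1,k_2,k_3)=(1,\sqrt\tau,\sqrt\tau)$, and hence
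\begin{equation}
h=2\tau,\qquad\DD^2=1+\tau.\label{slice}
\end{equation}
So the maximum $\DD_*$ of $\DD$ exceeds 1, and $\delta>0$ where it is attained.

At a maximum the $x_n$ take at most two distinct values. We show this by a root perturbation of a kind familiar from symmetric inequalities \cite{Rie12}. If three roots are distinct, then $F=(X-x_*)R(X)$, where $R$ has three simple positive roots. For small $\varepsilon$ of either sign, $(X-x_*)[R(X)+\varepsilon X]$ still has four positive roots with the same sum and product. Along this line $p$ is affine in $\varepsilon$, and $h$ changes by $4\varepsilon$. So $h$ is not maximal at $\varepsilon=0$. If $\DD$ were maximal there, $(\DD_*^2-1)\Gamma-\delta^2$ would have a local minimum at $\varepsilon=0$. By Eq.~(\ref{deltaGamma}) this is a quadratic in $\varepsilon$ with negative leading coefficient, a contradiction.

Besides the case (\ref{slice}), only the permutations of $(x_n)=(r^2,1,1,1)/(3+r^2)$ with $r>0$ remain. They have $\tau$ and $k_1=k_2=k_3=k$ as in Eq.~(\ref{rdef}), with $\delta=(k+1)^2(2k-1)$. If $k\le1/2$, then $\DD=1$. If $k>1/2$, then $\DD^2=4k^3/(3k-1)$, while $r<5$ and $3+6r-r^2>0$. Comparison with Eq.~(\ref{slice}) gives
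\begin{align}
3k^2-1-2\tau&=\frac{(1-r)^3(3+r)}{(3+r^2)^2},\label{cmp1}\\
\frac{4k^3}{3k-1}-1-\tau&=\frac{(1-r)^3(1+r)^2(5-r)}{(3+r^2)^2(3+6r-r^2)}.\label{cmp2}
\end{align}
Both differences have the sign of $1-r$. As $\tau(r)$ increases from 0 to 1 on $[0,1]$, both maxima are attained at the unique solution $r\le1$ of Eq.~(\ref{rdef}). This proves Eq.~(\ref{tangle}) and the sharpness of its first bound. The case $\tau=0$ follows by continuity.

Finally we remove the restriction to pure qubit states. For this we need bounds that are convex in the Bell value. We have $1-\tau=(1-r)^2(9+2r+r^2)/(3+r^2)^2$, so the right-hand side of Eq.~(\ref{cmp1}) is at most $(1-\tau)/3$. Equation (\ref{tangle}) then gives $\MM^2\le\frac43(7+5\tau)$.

Similarly, the right-hand side of Eq.~(\ref{cmp2}) equals
\begin{equation}
(1-\tau)\left[\frac5{27}-\frac{16r(12+12r+8r^2-2r^3)}{27G}\right],
\end{equation}
with $G=27+60r+6r^2+4r^3-r^4$. The last fraction is at least $\tau/9$, since for $0\le r\le1$
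\begin{multline*}
(12+12r+8r^2-2r^3)(3+r^2)^2-3G\\
\ge27-72r+96r^2>0.
\end{multline*}
Put $d={\cal M}_{\rm W}/4=\sqrt{32/27}$. Using $(\sqrt2-d)^2<1/9$, we obtain
\begin{align}
\MS^2/16&\le1+\tau+(1-\tau)\bigl[\tfrac5{27}-(\sqrt2-d)^2\tau\bigr]\nonumber\\
&=\bigl[d+(\sqrt2-d)\tau\bigr]^2.
\end{align}
Together with Eqs.~(\ref{EBS}) and (\ref{EBM}), this shows that for any measurement directions
\begin{align}
\tau&\ge\max\left(\frac{|\EE-\EE'|-{\cal M}_{\rm W}}{4\sqrt2-{\cal M}_{\rm W}},\ \frac{3\EE^2-28}{20}\right),\label{DItau}\\
\sigma&\ge\max\left(\frac{(\EE-\EE')^2}{16},\ \frac{\EE^2}{8}\right)-1.\label{DIsigma}
\end{align}
The right-hand sides are convex functions of the state. The inequalities therefore hold for mixed three-qubit states, with $\tau$ and $\sigma$ extended as convex roofs.

They also hold without assumptions on the devices, in the following sense. Let each party have a system of any finite dimension and two observables with values $\pm1$. By Jordan's lemma, the two observables are simultaneously block diagonal. Each block is either a qubit with two spin observables, or is one-dimensional and can be replaced by a qubit in the state $|0\rangle$ with observables $\pm\sigma_z$. Local measurement of the block labels thus produces an ensemble of three-qubit states with the same average correlators. By convexity, its average $\tau$ and $\sigma$ satisfy Eqs.~(\ref{DItau}) and (\ref{DIsigma}).

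In this setting the Svetlichny bound in Eq.~(\ref{DItau}) is optimal at every value between ${\cal M}_{\rm W}$ and $4\sqrt2$. Let the parties share a GHZ state with probability $q$ and a W state otherwise, each holding a classical flag that tells which. They can reach the value $4\sqrt2\,q+(1-q){\cal M}_{\rm W}$. Local operations cannot create tangle from a W state \cite{Dur00}, so the average tangle they can extract is at most $q$, which is the value given by Eq.~(\ref{DItau}).

Bell tests that discriminate GHZ from W entanglement were proposed in Ref.~\cite{Bru12}. One way to certify the GHZ class is to show that the GHZ fidelity exceeds $3/4$ \cite{Aci01}. The optimal device-independent fidelity bound \cite{Kan16,Kre26} does so only for $|\EE|>2+\sqrt2\approx3.41$. Equation (\ref{DItau}) lowers this threshold to $2\sqrt{7/3}\approx3.055$. There is little room for further improvement, because the W state itself reaches 3.046 \cite{Cab02}.

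To conclude, we have proved the bounds of Ref.~\cite{Ema04} for all pure three-qubit states and replaced them by stronger ones. The largest Svetlichny value is now known exactly, both at fixed concurrences of assistance and at fixed tangle, and it yields an optimal device-independent bound on the tangle. Two questions remain open. We have not determined the exact maximum of $\MM$ at fixed $\tau$, for which Eq.~(\ref{tangle}) is only an upper bound. Nor have we determined the minimum of $\MS$ at fixed $\tau<1/3$; for $\tau\ge1/3$ it is $4\sqrt{2\tau}$, by Eq.~(\ref{EBS}) and Ref.~\cite{Gho09}.

\end{document}
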